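\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:conj}}
\newtheorem*{thmB}{Theorem \ref{thm:tau}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The superdominance hierarchy]{Even symmetric sums of squares and the length of the superdominance hierarchy}
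\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acevedo, Blekherman, Debus and Riener used the superdominance order to define a chain of polyhedral cones $T^{(1)}_{2d}\supseteq T^{(2)}_{2d}\supseteq\cdots$. At some index $\tau_d$ the chain reaches the tropicalized dual cone of the nonnegative even symmetric functions of degree $2d$. They proved that $\tau_d\ge3$ for $d\ge5$, and conjectured that $T^{(2)}_{2d}$ is the tropicalized dual cone of the sums of squares. We settle the conjecture in every degree: it holds if and only if $d\le8$ or $d=10$. We also prove that $\log\tau_d\sim\frac{\sqrt3}{2}\sqrt d\log d$, and that the first index at which the chain fails to decrease strictly obeys the same asymptotic formula.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous polynomial in the power sums $p_2,p_4,p_6,\dots$ defines an even symmetric form in each number of variables. It may be nonnegative in all of them without being a sum of squares in all of them. Acevedo, Blekherman, Debus and Riener \cite{ABDR} proved that this happens in every even degree from $6$ on. Debus and Schabert have since obtained Positivstellens\"atze for such inequalities \cite{DS1}, and have shown that their validity is undecidable \cite{DS2}.
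\smallskip

Tropicalization gives a combinatorial way to measure the difference between nonnegativity and sums of squares. It was used for this purpose for graph densities in \cite{BRST}, for moment cones in \cite{BRSVY}, and for power means in \cite{AB}. For even symmetric functions, \cite{ABDR} places the two tropicalized dual cones in a chain of polyhedral cones defined by the \emph{superdominance order}, and so proves that they differ from degree $10$ on. The position of the two cones in the chain was left open.
\smallskip

In this paper we find all degrees in which the sums of squares correspond to the second member of the chain (Theorem~\ref{thm:conj}). We also find the logarithmic asymptotics of the index that corresponds to the nonnegative functions (Theorem~\ref{thm:tau}). We are not aware of any progress on either problem after \cite{ABDR}.

\subsection{Background and notation}
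Let $\Lambda_d$ be the set of partitions $\la\vdash d$. Throughout, $d\ge3$. We write $\ell(\la)$ for the number of parts of $\la$, $m_t(\la)$ for the multiplicity of the part $t$, and $S_j(\la)$ for the sum of the $j$ smallest parts. We list parts in whichever order is convenient. The \emph{fusion} $\la\mu$ is the union of $\la$ and $\mu$ as multisets. For partitions of equal size, $\la$ \emph{superdominates} $\mu$, written $\la\succeq\mu$, if $S_j(\la)\le S_j(\mu)$ for all $j\le\min\{\ell(\la),\ell(\mu)\}$.
\smallskip

Put $p_r=\sum_iX_i^r$ and $p_{2\la}=\prod_ip_{2\la_i}$. For $n\ge d$, the forms $p_{2\la}$ with $\la\vdash d$ are a basis of the even symmetric forms of degree $2d$ in $n$ variables. Let $\B\P_{2d}$ and $\B\Sigma_{2d}$ be the cones of linear combinations of the $p_{2\la}$ that are nonnegative, respectively sums of squares, for every $n$. We identify a linear functional $\varphi$ with the vector of its values $\varphi_\la=\varphi(p_{2\la})$. Thus our coordinate $\la$ is the coordinate $2\la$ of \cite{ABDR}. Halving all parts does not affect the order $\succeq$.
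\smallskip

The dual cones $\B\P_{2d}^*$ and $\B\Sigma_{2d}^*$ lie in $\R_{\ge0}^{\Lambda_d}$. For a subset $K$ of this orthant, $\trop(K)$ is the closed set of all limits $\lim_i\log_{\xi_i}\varphi^{(i)}$, where $\xi_i\to\infty$ and the $\varphi^{(i)}\in K$ have positive coordinates. Let $T^{(k)}_{2d}\subseteq\R^{\Lambda_d}$ be the cone defined by
\[
y_{\la^1}+\dots+y_{\la^k}\ge ky_\mu\qquad\text{whenever}\quad\la^1\cdots\la^k\succeq\underbrace{\mu\cdots\mu}_{k}.
\]
We use three results of \cite{ABDR}.
\begin{enumerate}
\item[(A)] If $\la\succeq\mu$, then $p_{2\la}-p_{2\mu}$ is a sum of squares in any number of variables \cite[Corollary~2.14]{ABDR}.
\item[(B)] The cones $T^{(k)}_{2d}$ decrease with $k$ and equal $\trop(\B\P_{2d}^*)$ for all large $k$ \cite[Theorem~5.9]{ABDR}. We denote the least such $k$ by $\tau_d$.
\item[(C)] For $d\ge5$ we have, by \cite[Proposition~5.20 and the proof of Theorem~5.21]{ABDR},
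\[
T^{(1)}_{2d}\supseteq\trop(\B\Sigma_{2d}^*)\supseteq T^{(2)}_{2d}\supsetneq T^{(3)}_{2d}\supseteq\trop(\B\P_{2d}^*).
\]
\end{enumerate}
Statement (C) is the comparison that we sharpen.

\subsection{Main results in detail}
Conjecture~5.23 of \cite{ABDR} asserts that the second inclusion in (C) is an equality for all $d\ge3$. It is verified there for $d=3,4,5$. In Section~\ref{sec:sos} we decide every case.

\begin{thmA}
We have $\trop(\B\Sigma_{2d}^*)=T^{(2)}_{2d}$ if and only if $d\le8$ or $d=10$.
\end{thmA}

The first failure, in degree $18$, has a concrete meaning. The trinomials
\[
r\,p_2^3p_4^3+r^{-1}p_8p_{10}-\varepsilon\,p_2p_4^2p_8,\qquad r>0,\quad0<\varepsilon\le2,
\]
are nonnegative by the arithmetic-geometric mean inequality. However small $\varepsilon$ is, some $r$ gives a form that is not a sum of squares in sufficiently many variables. On the other hand, the conjecture becomes true with a fixed multiplier: in every degree, all trinomials of this kind become sums of squares after multiplication by $p_2p_4\cdots p_{2d}$ (Corollary~\ref{cor:trinomials}).
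\smallskip

In Section~\ref{sec:psd} we turn to the rest of the chain. Let $\sigma_d$ be the least $k$ with $T^{(k)}_{2d}=T^{(k+1)}_{2d}$. Then $\sigma_d\le\tau_d$, and for $d\ge11$ the comparison (C) extends to
\[
\trop(\B\Sigma_{2d}^*)\supsetneq T^{(2)}_{2d}\supsetneq T^{(3)}_{2d}\supsetneq\dots\supsetneq T^{(\sigma_d)}_{2d}\supseteq T^{(\tau_d)}_{2d}=\trop(\B\P_{2d}^*).
\]
From (B) and (C) one knows that $3\le\sigma_d\le\tau_d<\infty$. We prove matching upper and lower bounds.

\begin{thmB}
As $d\to\infty$, both $\log\sigma_d$ and $\log\tau_d$ are
\[
\frac{\sqrt3}{2}\sqrt d\,\log d+O\bigl(\sqrt d\,\log\log d\bigr).
\]
The largest number of nonzero coefficients in a facet-defining inequality of $\trop(\B\P_{2d}^*)$ is $(1+o(1))\sqrt{3d}$.
\end{thmB}

Question~5.12 of \cite{ABDR} asks whether $\sigma_d=\tau_d$. The theorem gives $\sigma_d=\tau_d^{1-o(1)}$. We do not decide whether exact equality holds.

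\section{Superdominance and Jensen inequalities}\label{sec:jensen}

In this section we rewrite the inequalities defining $T^{(k)}_{2d}$ as Jensen inequalities for monotone convex functions on a finite set of lattice points. Cones of such functions, and their facets, are studied in general in \cite{BRSVY}. We then restrict the ways in which one of these inequalities can follow from others (Lemma~\ref{lem:local}).

\subsection{Linearizing the order}
For a partition $\la$ and $t\ge0$ put
\[
F_\la(t)=\sum_i(t-\la_i)_+,\qquad\text{where }x_+=\max\{x,0\}.
\]
This function is convex and piecewise linear, with breakpoints at the parts of $\la$. It satisfies $F_{\la\mu}=F_\la+F_\mu$ and $F_\la(0)=F_\la(1)=0$. For integers $t\ge1$,
\begin{equation}\label{eq:second}
m_t(\la)=F_\la(t+1)-2F_\la(t)+F_\la(t-1).
\end{equation}
If $\la\vdash d$, then $F_\la(t)=t\,\ell(\la)-d$ for $t\ge d$. Hence $F_\la(2),\dots,F_\la(d)$ determine $\la$, and an inequality between convex combinations of such functions need only be checked at $t=2,\dots,d$. The next lemma is a form of a classical criterion for weak majorization \cite[Chapter~4]{MO}.

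\begin{lemma}\label{lem:F}
For partitions of equal size, $\la\succeq\mu$ if and only if $F_\la\ge F_\mu$.
\end{lemma}
\begin{proof}
We have $F_\la(t)=\max_{0\le j\le\ell(\la)}(jt-S_j(\la))$. If $\la\succeq\mu$, then $\ell(\la)\ge\ell(\mu)$ because the sizes agree, and so $F_\la\ge F_\mu$. Conversely, suppose $F_\la\ge F_\mu$. Let $j\le\min\{\ell(\la),\ell(\mu)\}$ and let $t$ be the $j$-th smallest part of $\la$. Then $S_j(\la)=jt-F_\la(t)\le jt-F_\mu(t)\le S_j(\mu)$.
\end{proof}

In particular, a partition becomes strictly smaller if we merge two of its parts, or if we replace parts $x$ and $z\ge x+2$ by $x+1$ and $z-1$. For a probability vector $w$ on $\Lambda_d$ we write $F_w=\sum_\la w_\la F_\la$.

\begin{definition}
A \emph{Jensen pair} $(w,\mu)$ consists of a partition $\mu\vdash d$, its \emph{center}, and a rational probability vector $w$ on $\Lambda_d\setminus\{\mu\}$ with $F_w\ge F_\mu$. Its \emph{order} is the least common denominator of the entries of $w$. Its \emph{contact set} is $\{t\in\Z_{\ge0}:F_w(t)=F_\mu(t)\}$. We put
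\[
J_{w,\mu}(y)=\sum_\la w_\la y_\la-y_\mu .
\]
\end{definition}

By Lemma~\ref{lem:F}, after cancelling or adding copies of $\mu$, the cone $T^{(k)}_{2d}$ is defined by the inequalities $J_{w,\mu}\ge0$ for the Jensen pairs of order at most $k$.

\begin{lemma}\label{lem:strict}
The vector $y^\circ$ with $y^\circ_\la=\sum_{t=2}^dF_\la(t)^2$ satisfies $J_{w,\mu}(y^\circ)>0$ for every Jensen pair.
\end{lemma}
\begin{proof}
We have $\sum_\la w_\la F_\la(t)^2\ge F_w(t)^2\ge F_\mu(t)^2$. Equality for all $t=2,\dots,d$ would force $\la=\mu$ for every $\la\in\supp w$.
\end{proof}

Thus $\trop(\B\P_{2d}^*)$ is full-dimensional, and each of its facets is defined by exactly one Jensen pair. We call these pairs \emph{facet pairs}. Their forms $J_{w,\mu}$ span the extreme rays of the dual cone. By Farkas' lemma, $\tau_d$ is therefore the largest order of a facet pair, and a facet pair of order $k\ge2$ forces $T^{(k-1)}_{2d}\ne T^{(k)}_{2d}$.

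\subsection{A localization lemma}
Let $(w,\mu)$ be a Jensen pair with contact set $Z$. We say that $\nu\vdash d$ is \emph{enclosed} by $(w,\mu)$, \emph{with weights} $\theta$, if $\theta$ is a probability vector on $\supp w$ and
\[
F_\nu\le F_\theta,\quad\text{with equality on }Z.
\]
The following lemma is modeled on Reznick's mediated sets \cite{Rez89}. The enclosed partitions take the place of the lattice points of a simplex.

\begin{lemma}\label{lem:local}
Suppose that $J_{w,\mu}=\sum_ic_iJ_{w^i,\mu^i}$ for Jensen pairs $(w^i,\mu^i)$ and numbers $c_i>0$. Then $\mu^i=\mu$ for some $i$. For every $i$, the contact set of $(w^i,\mu^i)$ contains $Z$, and all partitions in $\supp w^i$ are enclosed by $(w,\mu)$.
\end{lemma}
\begin{proof}
The first claim follows from the coefficient of $y_\mu$. For the second, let $t\in Z$ and evaluate the identity at $y_\la=F_\la(t)$. The left side is zero and every term on the right is nonnegative, so every term is zero.

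Let $\nu\notin\supp w$ be a partition occurring on the right side. Its total coefficient is not positive, so $\nu=\mu^{i(\nu)}$ for some index $i(\nu)$. Consider the Markov chain that moves from each such $\nu$ according to the distribution $w^{i(\nu)}$ and stops on $\supp w$. By Lemma~\ref{lem:strict}, from each such $\nu$ it moves with positive probability to a partition with larger $y^\circ$. As there are finitely many states, it stops almost surely. No step decreases the expected value of $F(t)$, and for $t\in Z$ every step preserves it. Hence each state is enclosed, with weights given by the final distribution of the chain started there.
\end{proof}

\section{The tropicalization of $\B\Sigma_{2d}^*$}\label{sec:sos}

The main result of this section is the following.

\begin{theorem}\label{thm:conj}
We have $\trop(\B\Sigma_{2d}^*)=T^{(2)}_{2d}$ if and only if $d\le8$ or $d=10$.
\end{theorem}

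In Subsection~\ref{ss:CS} we list inequalities defining $\trop(\B\Sigma_{2d}^*)$. In Subsection~\ref{ss:normal} we bring the inequalities of $T^{(2)}_{2d}$ into a normal form. We compare the two lists in Subsection~\ref{ss:proof}.

\subsection{Cauchy--Schwarz triples}\label{ss:CS}
Triples of partitions are fused componentwise.

\begin{definition}
A \emph{Cauchy--Schwarz triple} is a fusion of \emph{elementary triples}
\[
\bigl((x),(z),(\tfrac{x+z}2)\bigr)\ \text{ with }x\equiv z\bmod2,\qquad\bigl((x,x),\emptyset,(x)\bigr),\qquad\bigl(\emptyset,(x,x),(x)\bigr).
\]
In a triple of the first kind we say that $x$ is \emph{matched} with $z$.
\end{definition}

Such a triple has the form $(a,b,c)=(\alpha\la\la,\beta\kappa\kappa,\gamma\la\kappa)$, where $\la,\kappa$ are partitions and $\alpha,\beta,\gamma\in\Z_{>0}^h$ satisfy $\alpha+\beta=2\gamma$. Convexity gives $F_a+F_b\ge2F_c$. For real $r,s$ we have
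\begin{equation}\label{eq:CS}
r^2p_{2a}-2rs\,p_{2c}+s^2p_{2b}=\sum_{i_1,\dots,i_h}\bigl(rX_{i_1}^{\alpha_1}\cdots X_{i_h}^{\alpha_h}p_{2\la}-sX_{i_1}^{\beta_1}\cdots X_{i_h}^{\beta_h}p_{2\kappa}\bigr)^2 .
\end{equation}

The next description is implicit in the proofs of \cite[Propositions~5.19 and~5.20]{ABDR}. Our counterexamples depend on the list being complete, so we include a proof. It combines the partial symmetry reduction of \cite{AB}, see also \cite{RSST}, with the passage to $2\times2$ minors from \cite{BRST}.

\begin{proposition}\label{prop:sos}
The cone $\trop(\B\Sigma_{2d}^*)$ is defined by the inequalities $y_\la\ge y_\mu$ for $\la\succeq\mu$, together with $y_a+y_b\ge2y_c$ for all Cauchy--Schwarz triples $(a,b,c)$ of partitions of $d$.
\end{proposition}
\begin{proof}
By (A) and \eqref{eq:CS}, every $\varphi\in\B\Sigma_{2d}^*$ satisfies $\varphi_\la\ge\varphi_\mu$ and $\varphi_a\varphi_b\ge\varphi_c^2$. So the inequalities are valid.

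Conversely, let $y$ satisfy them. Since $\trop(\B\Sigma_{2d}^*)$ is closed, we may add a small positive multiple of $y^\circ$. Then every inequality is strict unless all partitions in it coincide. We show that $\varphi=(\xi^{y_\la})_\la$ lies in $\B\Sigma_{2d}^*$ for all large $\xi$. Let $\sym$ denote the average over the group $\B_n$ of signed permutations of $n>d$ variables. It suffices to find one $n$ for which $Q_n(f,g)=\varphi(\sym(fg))$ is positive semidefinite on forms of degree $d$.

It is enough to test $Q_n$ on forms fixed by the subgroup $\B_{n-d}$ acting on the last $n-d$ variables. Indeed, diagonalize $Q_n$ with respect to a $\B_n$-invariant inner product, and suppose that there is a negative eigenvalue. The orthogonal projection onto its eigenspace is equivariant and is nonzero on some monomial. After a permutation, this monomial involves only $X_1,\dots,X_d$. Its projection $f$ is then fixed by $\B_{n-d}$, and $Q_n(f,f)<0$.

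The forms of degree $d$ fixed by $\B_{n-d}$ are spanned by
\[
g_{\alpha,\la}=n^{|\supp\alpha|/2}X^\alpha p_{2\la},\qquad\alpha\in\Z_{\ge0}^d,\quad|\alpha|+2|\la|=d .
\]
The index set does not depend on $n$. We have $\sym(X^{\alpha+\beta})=0$ unless $\gamma=(\alpha+\beta)/2$ is integral. In that case put $h=|\supp\alpha\cup\supp\beta|$, and regard $\gamma$ as a partition by discarding zeros. Then
\[
\sym(X^{\alpha+\beta})=\frac{\widetilde m_\gamma}{n(n-1)\cdots(n-h+1)},\qquad
\widetilde m_\gamma=\sum_{i_1,\dots,i_h\text{ distinct}}X_{i_1}^{2\gamma_1}\cdots X_{i_h}^{2\gamma_h}.
\]
By inclusion--exclusion, $\widetilde m_\gamma-p_{2\gamma}$ is a linear combination, independent of $n$, of forms $p_{2\gamma'}$ with $\gamma'$ obtained from $\gamma$ by merging parts.

Hence, as $n\to\infty$, the matrix $\bigl(Q_n(g_{\alpha,\la},g_{\beta,\kappa})\bigr)$ converges to a matrix $M(\xi)$. An entry of $M(\xi)$ is zero unless $\supp\alpha=\supp\beta$ and $\alpha\equiv\beta\bmod 2$, and then it equals
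\[
\varphi(\widetilde m_\gamma p_{2\la}p_{2\kappa})=(1+o(1))\,\xi^{y_{\gamma\la\kappa}}\qquad(\xi\to\infty).
\]
For such an entry, $(\alpha\la\la,\beta\kappa\kappa,\gamma\la\kappa)$ is a Cauchy--Schwarz triple. If its three members coincide, then comparing the sums of squares of their parts gives $\sum_i(\alpha_i-\beta_i)^2=0$. So $\alpha=\beta$ and $\la=\kappa$, and the entry is diagonal. It follows that $M(\xi)$, rescaled to have unit diagonal, tends to the identity as $\xi\to\infty$. For each large $\xi$ the matrix $M(\xi)$ is thus positive definite, and so $Q_n$ is positive semidefinite for large $n$.
\end{proof}

\subsection{A normal form for the inequalities of $T^{(2)}_{2d}$}\label{ss:normal}
For positive integers $u$ and $v\ge u+2$ put
\[
E_{u,v}=\bigl((u,u+1),\ (v-1,v),\ (u+1,v-1)\bigr).
\]
If $v=u+2$, this is a Cauchy--Schwarz triple: match $u$ with $v$, and $u+1$ with $v-1$. The same holds if $v=u+3$: match $u$ with $v-1$, and $u+1$ with $v$. For $v\ge u+4$ we call $E_{u,v}$ \emph{exceptional}, and likewise the triple obtained by exchanging its first two members.

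\begin{lemma}\label{lem:normal}
Let $a,b,c\vdash d$ with $ab\succeq cc$. There are $a'\preceq a$, $b'\preceq b$ and $c'\succeq c$ such that $(a',b',c')$ is a fusion of elementary triples and of exceptional triples with distinct values of $u$. If $d\le8$ or $d=10$, no exceptional triple is needed.
\end{lemma}
\begin{proof}
We may assume that it is impossible to lower $a$, lower $b$ or raise $c$ strictly while keeping $ab\succeq cc$. We show that $(a,b,c)$ itself then has the stated form. Let $e_1\le\dots\le e_N$ be the parts of $ab$, and put $S_j=S_j(ab)$ and $l=\ell(c)$. Since $2S_{2j-1}\le S_{2j-2}+S_{2j}$, the condition $ab\succeq cc$ is equivalent to
\begin{equation}\label{eq:even}
N\ge2l\qquad\text{and}\qquad S_{2j}\le2S_j(c)\quad\text{for }1\le j\le l .
\end{equation}

\textbf{Claim 1:} $N=2l$, and $S_j(c)=\lceil S_{2j}/2\rceil$ for all $j$.

Suppose $N>2l$. Two of $e_{N-2},e_{N-1},e_N$ belong to the same partition $a$ or $b$. Merging them lowers that partition and does not change $S_j$ for $j\le N-3$. The inequality for $j=l$ in \eqref{eq:even} is automatic, so \eqref{eq:even} is preserved. This is a contradiction, so $N=2l$.

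The number $\lceil S_{2j}/2\rceil-\lceil S_{2j-2}/2\rceil$ is the average of $e_{2j-1}$ and $e_{2j}$, rounded up or down. These numbers increase weakly with $j$. They form a partition of $d$ that satisfies \eqref{eq:even} and superdominates $c$, so this partition is $c$.
\smallskip

Cut the sequence $e_1,\dots,e_N$ after each even index $2j$ for which $S_{2j}$ is even, and call the pieces \emph{blocks}. Label each entry by the partition, $a$ or $b$, that it comes from. Among equal entries the labels may be distributed in any way.
\smallskip

\textbf{Claim 2:} Two entries of one block with the same label differ by at most $1$.

Otherwise add $1$ to the smaller entry and subtract $1$ from the larger. This lowers $a$ or $b$. A partial sum $S_{2j}$ can change only if $2j$ lies strictly between the two cuts bounding the block, and then it grows by $1$. At these indices $S_{2j}=2S_j(c)-1$ by Claim~1. Sorting the new sequence cannot increase its partial sums. So \eqref{eq:even} is preserved, a contradiction.
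\smallskip

Each block gives a triple, consisting of its entries labeled $a$, its entries labeled $b$, and the corresponding parts of $c$. A block of length two has even sum, so by Claim~2 it gives an elementary triple.

Split a longer block into consecutive pairs. The first and last pairs have odd sum, and the others have even sum. The parts of $c$ are the averages of the pairs, with the first rounded up and the last rounded down. Let $u$ and $v$ be the first and last entries. All other entries lie strictly between them, so $v\ge u+2$. By Claim~2 and symmetry we may assume that $u$ has label $a$ and $v$ has label $b$. By Claim~2 again, the other entries are $i$ copies of $u+1$ labeled $a$ and $j$ copies of $v-1$ labeled $b$, where $i+j$ is even.
\begin{itemize}
\item If $i$ and $j$ are even, then $u\equiv v\bmod2$. The parts of $c$ are $(u+v)/2$, together with $i/2$ copies of $u+1$ and $j/2$ copies of $v-1$. The block gives a Cauchy--Schwarz triple.
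\item If $i$ and $j$ are odd, the parts of $c$ are $(i+1)/2$ copies of $u+1$ and $(j+1)/2$ copies of $v-1$. The block gives a fusion of $E_{u,v}$ with elementary triples.
\end{itemize}
Different blocks of length greater than two have different first entries. This proves the first assertion.

If $E_{u,v}$ is exceptional, then $b$ contains $v-1$ and $v\ge5$, so $d\ge9$. If $d=10$, then $v=5$, $u=1$ and $b=(1,4,5)$. In that case we can exchange the labels of the entry $u$ and of the part $1$ of $b$. Now $u$ and $v$ have the same label, contrary to Claim~2.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conj}}\label{ss:proof}
The inequalities in Proposition~\ref{prop:sos} hold on $T^{(2)}_{2d}$, so $\trop(\B\Sigma_{2d}^*)\supseteq T^{(2)}_{2d}$. Let $d\le8$ or $d=10$, and let $ab\succeq cc$. With the triple from Lemma~\ref{lem:normal}, every $y\in\trop(\B\Sigma_{2d}^*)$ satisfies
\[
y_a+y_b\ge y_{a'}+y_{b'}\ge2y_{c'}\ge2y_c .
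\]
So the two cones are equal.
\smallskip

In the remaining degrees we take the following partitions, where exponents denote repeated parts:
\begin{equation}\label{eq:examples}
\begin{array}{llll}
d=9:&a=(1^3,2^3),&b=(4,5),&c=(1,2^2,4);\\[2pt]
d\ge11:&a=(1^{d-11},2,3^3),&b=(1^{d-11},5,6),&c=(1^{d-11},3^2,5).
\end{array}
\end{equation}
The function $F_a+F_b-2F_c$ equals $1$ at $t=2,3,4$ in the first case and at $t=3,4,5$ in the second. It vanishes at all other integers $t\ge0$. So equal weights on $a$ and $b$ give a Jensen pair with center $c$, and $y_a+y_b\ge2y_c$ holds on $T^{(2)}_{2d}$. Let $Z$ be the contact set of this pair.

Suppose that the inequality also holds on $\trop(\B\Sigma_{2d}^*)$. By Proposition~\ref{prop:sos}, Farkas' lemma and Lemma~\ref{lem:local}, there are enclosed partitions $\nu,\nu'\ne c$ with
\begin{equation}\label{eq:nu}
F_\nu+F_{\nu'}\ge2F_c,\quad\text{with equality on }Z,
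\end{equation}
such that either $\nu=\nu'$ or $(\nu,\nu',c)$ is a Cauchy--Schwarz triple. Let $\theta$ and $\theta'$ be the weights that $\nu$ and $\nu'$ give to $a$. By symmetry assume $\theta\ge\theta'$. Since $Z$ contains all large integers,
\[
\ell(\nu)=\theta\ell(a)+(1-\theta)\ell(b),\qquad\ell(\nu')=\theta'\ell(a)+(1-\theta')\ell(b),\qquad\theta+\theta'=1 .
\]
If $\theta=\theta'=\frac12$, then $F_\nu$ and $F_{\nu'}$ are at most $F_c+\frac12$. By integrality they are at most $F_c$, and \eqref{eq:nu} gives $\nu=c$, which is excluded. Therefore $\theta'<\frac12<\theta$. In particular $\nu\ne\nu'$, so $(\nu,\nu',c)$ is a Cauchy--Schwarz triple.
\smallskip

\emph{Case $d\ge11$.} Here $\ell(a)-\ell(b)=2$, so $\theta=1$ and $\theta'=0$. Thus $\nu\preceq a$ and $\ell(\nu)=\ell(a)$. Since $2\in Z$, the partition $\nu$ has exactly $d-11$ ones. Its other four parts sum to $11$, and every partition of $11$ into four parts superdominates $(2,3^3)$. Hence $\nu=a$. In the same way $\nu'=b$. The part $6$ occurs once in $b$, so it is matched with an even part of $a$, which must be $2$. But $4$ is not a part of $c$, a contradiction.
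\smallskip

\emph{Case $d=9$.} Here $\ell(a)-\ell(b)=4$, so $\theta'\in\{0,\frac14\}$. The values at $t=2,3,4$ are
\[
F_a:\ 3,\,9,\,15,\qquad F_b:\ 0,\,0,\,0,\qquad F_c:\ 1,\,4,\,7 .
\]
If $\theta'=0$, then $\nu'$ has two parts and $F_{\nu'}(4)=0$, so $\nu'=(4,5)$. Both parts must be matched, so $c$ has two parts that are at least $3$. This is false.

If $\theta'=\frac14$, then $F_\nu(3)\le\lfloor27/4\rfloor=6$, so $F_{\nu'}(3)\ge2$ by \eqref{eq:nu}. Also $F_{\nu'}(2)\le\lfloor3/4\rfloor=0$. Convexity gives $F_{\nu'}(4)\ge4$, which contradicts $F_{\nu'}(4)\le15/4$. \qed

\subsection{Consequences for trinomials}
Let $a,b,c\vdash d$ with $ab\succeq cc$. By (A) we have $p_{2a}p_{2b}\ge p_{2c}^2$, so
\[
f_{r,\varepsilon}=r\,p_{2a}+r^{-1}p_{2b}-\varepsilon\,p_{2c}\in\B\P_{2d}\qquad\text{for }r>0,\ 0<\varepsilon\le2 .
\]

\begin{corollary}\label{cor:trinomials}
\begin{enumerate}
\item[(i)] If $d\le8$ or $d=10$, then $f_{r,\varepsilon}\in\B\Sigma_{2d}$.
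\item[(ii)] For each triple in \eqref{eq:examples} and each $\varepsilon>0$, there is an $r>0$ with $f_{r,\varepsilon}\notin\B\Sigma_{2d}$.
\item[(iii)] For all $d$, the form $p_2p_4\cdots p_{2d}\,f_{r,\varepsilon}$ is a sum of squares in any number of variables.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:normal}, (A) and \eqref{eq:CS}.

If (ii) failed for some $\varepsilon$, then $4\varphi_a\varphi_b\ge\varepsilon^2\varphi_c^2$ would hold on $\B\Sigma_{2d}^*$. This gives $y_a+y_b\ge2y_c$ on the tropicalization, which we have just disproved.

For (iii), fuse the triple from Lemma~\ref{lem:normal} with the elementary triples $((u),(u),(u))$ for $u=1,\dots,d$. Together with the one for the same $u$, an exceptional triple $E_{u,v}$ becomes
\[
\bigl((u,u,u+1),\ (u,v-1,v),\ (u,u+1,v-1)\bigr).
\]
Lowering the second member to $(u+1,v-1,v-1)$ gives a Cauchy--Schwarz triple. The exchanged triples are treated symmetrically. Now apply (A) and \eqref{eq:CS}.
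\end{proof}

\section{The facets of $\trop(\B\P_{2d}^*)$}\label{sec:psd}

In this section we determine the growth of $\sigma_d$ and $\tau_d$.

\begin{theorem}\label{thm:tau}
As $d\to\infty$, both $\log\sigma_d$ and $\log\tau_d$ are
\[
\frac{\sqrt3}{2}\sqrt d\,\log d+O\bigl(\sqrt d\,\log\log d\bigr).
\]
The largest number of nonzero coefficients in a facet-defining inequality of $\trop(\B\P_{2d}^*)$ is $(1+o(1))\sqrt{3d}$.
\end{theorem}

We prove the upper bounds in Subsection~\ref{ss:upper}. For the lower bounds we construct lattice simplices with small coordinates in Subsection~\ref{ss:simplices}, and turn them into facets in Subsection~\ref{ss:encode}.

\subsection{The upper bound}\label{ss:upper}

\begin{proposition}\label{prop:upper}
Let $(w,\mu)$ be a facet pair with $|\supp w|=n+1$. Then $n\le\sqrt{3d+1}$. If $d\ge7$, its order is at most $d\,(\sqrt d\log d)^{\sqrt{3d+1}}$.
\end{proposition}
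\begin{proof}
We may assume $n\ge1$. The probability vectors $w'$ on $\Lambda_d\setminus\{\mu\}$ with $F_{w'}(t)\ge F_\mu(t)$ for $t=2,\dots,d$ form a rational polytope. Since $J_{w,\mu}$ spans an extreme ray, $w$ is a vertex of this polytope. So the contact set contains integers $2\le t_1<\dots<t_n\le d$ for which the square matrix
\[
M=\bigl(1,F_\la(t_1),\dots,F_\la(t_n)\bigr)_{\la\in\supp w}
\]
is invertible. By Cramer's rule the order divides $\det M$. Put $t_{-1}=0$ and $t_0=1$. Every $F_\la$ vanishes at these two points.
\smallskip

\textbf{Claim 1:} For $1\le i\le n$, the open interval $(t_{i-2},t_i)$ contains a part of $\mu$.

Otherwise $F_\mu$ is affine on $[t_{i-2},t_i]$. Since $F_w=F_\mu$ at $t_{i-2},t_{i-1},t_i$, the convexity inequality at these three points is an equality for $F_w$. It is then an equality for each $F_\la$ with $\la\in\supp w$. So the column of $M$ for $t_i$ is a linear combination of earlier columns, a contradiction.
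\smallskip

\textbf{Claim 2:} $n^2\le3d+1$.

We select parts of $\mu$ as follows. Start with $i=0$. While $i<n$, choose a part $u\in(t_{i-1},t_{i+1})$. If $u\le t_i$, call it \emph{short} and increase $i$ by $1$. Otherwise call it \emph{long} and increase $i$ by $2$. The selected parts increase strictly, and a long part is different from every $t_j$.

Suppose that $u$ is selected after $a'$ short and $b'$ long parts. Then $i=a'+2b'$, and $u$ exceeds the $i$ positive integers $t_0,\dots,t_{i-1}$ as well as the $b'$ earlier long parts. So $u\ge1+a'+3b'$. If $a$ short and $b$ long parts are selected in total, then $a+2b\ge n$, and summing gives
\[
d\ge a+b+\binom a2+ab+3\binom b2=\frac{(a+2b)^2}3+\frac{(a-b)(a-b+3)}6\ge\frac{n^2-1}3 .
\]

\textbf{Claim 3:} $|\det M|\le d\,\bigl((d\log d)/n\bigr)^n$.

For $0\le i<n$ let $h_i$ be the function on $[1,\infty)$ that satisfies $h_i(t_j)=\delta_{ij}$ for $0\le j\le n$, is affine between consecutive $t_j$, and vanishes beyond $t_n$. For $u\ge1$,
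\[
(t_j-u)_+=\sum_{i<j}(t_j-t_i)h_i(u)\qquad\text{and}\qquad\sum_it_ih_i(u)\le u .
\]
Let $H_\la\in\R^n$ have the coordinates $\sum_rh_i(\la_r)$. By the first relation, $M$ arises from the matrix with rows $(1,H_\la)$ by a triangular transformation of determinant $\prod_{j=1}^n(t_j-t_{j-1})$. By the second, all $H_\la$ lie in the simplex $\{x\ge0:\sum_it_ix_i\le d\}$. Comparing volumes gives $|\det(1,H_\la)_\la|\le\prod_{i=0}^{n-1}d/t_i$.

Put $\rho_j=t_j/t_{j-1}$, so that $\prod_j\rho_j\le d$. Using $\rho-1\le\rho\log\rho$ and the arithmetic-geometric mean inequality, we get
\[
|\det M|\le d^n\prod_{j=1}^n(\rho_j-1)\le d^{n+1}\prod_{j=1}^n\log\rho_j\le d\Bigl(\frac{d\log d}n\Bigr)^n .
\]

The last expression increases with $n$ for $n\le(d\log d)/e$. For $d\ge7$ this range contains $\sqrt{3d+1}$, and the bound on the order follows.
\end{proof}

\subsection{Terminal systems}\label{ss:simplices}

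\begin{definition}
A \emph{terminal system} of order $k$ is a list of $N\ge1$ linear forms with integer coefficients in $N+1$ variables with the following properties.
\begin{enumerate}
\item[(i)] Their common kernel is spanned by a probability vector $w$ whose entries are positive and have least common denominator $k$.
\item[(ii)] The only probability vectors at which all the forms are integers are $w$ and the unit vectors.
\end{enumerate}
\end{definition}

The forms map the standard simplex onto a lattice simplex whose only lattice points are its vertices and the origin. Such simplices are classical \cite{Rez86,Kas}. They also appear in Shlyk's work on partitions that are convex combinations of other partitions \cite{Shl}. The simplest terminal system of order $k$ is
\begin{equation}\label{eq:standard}
x_1-x_2,\quad x_2-x_3,\quad\dots,\quad x_{k-1}-x_k .
\end{equation}
We need systems with far fewer forms, whose coefficients are small and at least $-1$.
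\smallskip

Let $q\ge2$ and $k>4q^2$ be integers. Write $k=2qW+r$ with $1\le r\le2q$. Then $W\ge2q$, so there is an $n\ge1$ with $2q^n\le W<2q^{n+1}$. Expand
\[
W=\sum_{i=0}^n\epsilon_iq^i,\qquad0\le\epsilon_i<q\ \text{ for }i<n,\qquad2\le\epsilon_n<2q .
\]
Take the variables $x_{-1},x_0,\dots,x_n$, $z_1,\dots,z_{2q}$ and $x_*$. For $1\le g\le2q$, the $g$-th \emph{layer} consists of $z_g$ and the $x_i$ with $-1\le i\le n$ and $i\equiv g\bmod2q$. Let $R_g$ be the sum of the variables in this layer. Consider the $N=n+2q+2$ forms
\begin{equation}\label{eq:system}
\begin{gathered}
D_g=R_g-R_{g+1}\quad(1\le g<2q),\\
C_0=x_{-1}-x_0,\qquad C_i=qx_{i-1}-x_i\quad(1\le i\le n),\\
E=\sum_{i=0}^n\epsilon_ix_i-R_1,\qquad G=rx_0-x_* .
\end{gathered}
\end{equation}
All their coefficients are at least $-1$.

\begin{lemma}\label{lem:terminal}
The forms \eqref{eq:system} are a terminal system of order $k$.
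\end{lemma}
\begin{proof}
A vector in the common kernel is determined by $x_0$. For $x_0=1$ we get $x_{-1}=1$, $x_i=q^i$ for $i\ge0$, $R_g=W$ and $x_*=r$. We have $\sum_{i=-1}^nx_i\le2q^n\le W$, and no layer contains all the $x_i$. So the $z_g$ are positive integers. The entries sum to $2qW+r=k$ and one of them is $1$. This proves (i).

Now take a probability vector at which all the forms are integers. Suppose first that some $D_g$ is nonzero. Then $D_g=\pm1$, so the vector is supported on a single layer. Consecutive variables $x_{i-1},x_i$ lie in different layers. So each $x_i$ in this layer equals $-C_i$ if $i\ge0$, and $C_0$ if $i=-1$. Thus all entries are integers, and we have a unit vector.

Otherwise all $R_g$ have a common value $R\le1/(2q)$. Then $|C_i|\le\frac12$, so $C_i=0$ for all $i$. Consequently $E=Wx_0-R$, where
\[
0\le Wx_0=Wq^{-n}x_n\le\frac{W}{2q^{n+1}}<1 .
\]
So $E=0$. Finally $0\le rx_0=rR/W<1$. Hence either $G=-1$ and $x_*=1$, or $G=0$ and the vector lies in the kernel.
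\end{proof}

\subsection{From terminal systems to facets}\label{ss:encode}
We record the values of the forms in a partition in two ways. The multiplicity of one part records one form. Three consecutive part sizes record two forms, through the number and the sum of the parts of these sizes. The two ways correspond to the short and long parts in the proof of Proposition~\ref{prop:upper}. Using them about equally often produces the constant $\sqrt3$.

\begin{lemma}\label{lem:encode}
Let $L_1,\dots,L_a,U_1,Y_1,\dots,U_b,Y_b$ be a terminal system of order $k$, and put $u_j=a+3j$. Suppose that every unit vector $v$ satisfies $L_i(v)\ge-1$ and $|Y_j(v)|\le1+U_j(v)$ for all $i,j$, and
\begin{equation}\label{eq:size}
\sum_{i=1}^a(i+1)\bigl(1+L_i(v)\bigr)+\sum_{j=1}^b\Bigl(u_j\bigl(1+U_j(v)\bigr)+Y_j(v)\Bigr)\le d .
\end{equation}
Then there is a facet pair $(w,\mu)$ of order $k$ on $\Lambda_d$ with $|\supp w|=a+2b+1$.
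\end{lemma}
\begin{proof}
The sets $\{1\},\{2\},\dots,\{a+1\}$ and $\{u_j-1,u_j,u_j+1\}$ for $1\le j\le b$ are pairwise disjoint. For a unit vector $v$ let $\la^v\vdash d$ consist of
\begin{itemize}
\item $1+L_i(v)$ parts equal to $i+1$, for $1\le i\le a$;
\item $(Y_j(v))_+$ parts $u_j+1$, $(-Y_j(v))_+$ parts $u_j-1$, and $1+U_j(v)-|Y_j(v)|$ parts $u_j$, for $1\le j\le b$;
\item as many ones as are needed to reach the size $d$.
\end{itemize}
This is possible because the left side of \eqref{eq:size} is the sum of the parts greater than $1$. Let $\mu$ be given by the same rule with all forms set to zero. It exists because we can average \eqref{eq:size} over the kernel vector $w$.

For a probability vector $\theta$ on $\Lambda_d$ let $m(\theta)=(m_t(\theta))_t$ be the mean multiplicity vector. Let $\Phi(\theta)$ be the list of the numbers
\[
m_{i+1}(\theta)-1,\qquad m_{u_j-1}(\theta)+m_{u_j}(\theta)+m_{u_j+1}(\theta)-1,\qquad m_{u_j+1}(\theta)-m_{u_j-1}(\theta).
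\]
We identify partitions with point masses. Then $\Phi(\la^v)$ lists the values of the forms at $v$, and $\Phi(\mu)=0$. By property (i) the forms are jointly injective on probability vectors, so $\mu$ and the $\la^v$ are distinct. We therefore regard probability vectors in the variables of the system as probability vectors on $\{\la^v\}$.

Let $\Delta_j$ be the vector with entries $1,-2,1$ at $u_j-1,u_j,u_j+1$ and zeros elsewhere. Since $\Phi(w)=\Phi(\mu)$ and all partitions have size $d$,
\[
m(w)-m(\mu)=\sum_jm_{u_j+1}(w)\,\Delta_j .
\]
So at the integers, $F_w-F_\mu$ equals $m_{u_j+1}(w)\ge0$ at $u_j$ and vanishes elsewhere. Thus $(w,\mu)$ is a Jensen pair of order $k$ whose contact set contains all nonnegative integers other than the $u_j$. By \eqref{eq:second}, if $F_\theta$ and $F_{\theta'}$ agree on this contact set, then
\begin{equation}\label{eq:transfer}
m(\theta)-m(\theta')=\sum_j\bigl(F_\theta(u_j)-F_{\theta'}(u_j)\bigr)\Delta_j,\qquad\text{and so}\qquad\Phi(\theta)=\Phi(\theta').
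\end{equation}

Let $\nu$ be enclosed by $(w,\mu)$ with weights $\theta$. Then $\Phi(\theta)=\Phi(\nu)$ is integral, so $\theta$ is a unit vector $v$ or $\theta=w$.

If $\theta=v$, then $m(\nu)=m(\la^v)-\sum_j\eta_j\Delta_j$ with $\eta_j\ge0$. One of $u_j\pm1$ is not a part of $\la^v$, so $\eta_j=0$ and $\nu=\la^v$.

If $\theta=w$, then $m(\nu)=m(\mu)+\sum_j\eta_j\Delta_j$ for some $\eta_j$. Here $\eta_j=m_{u_j+1}(\nu)$ and $1-2\eta_j=m_{u_j}(\nu)$ are nonnegative integers, so $\eta_j=0$ and $\nu=\mu$.

Finally, write $J_{w,\mu}$ as a positive combination of the forms of facet pairs. By Lemma~\ref{lem:local}, one of these pairs is $(w',\mu)$, where $w'$ is supported on $\{\la^v\}$ and $F_{w'}=F_\mu$ on the contact set of $(w,\mu)$. By \eqref{eq:transfer} we have $\Phi(w')=0$, so $w'=w$.
\end{proof}

\begin{example}
Take $a=b=1$ and $L_1=x_4-x_1-x_2$, $U_1=x_2-x_1$, $Y_1=x_3-x_2-x_4$. This is a terminal system with $w=\frac17(1,1,3,2)$. For $d=7$ the lemma gives the facet-defining inequality
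\[
y_{(1^7)}+y_{(3,4)}+3y_{(2,5)}+2y_{(2,2,3)}\ge7y_{(1,2,4)} .
\]
The lemma applies for every $d\ge7$, so $\tau_d\ge7$ in this range.
\end{example}

\begin{proposition}\label{prop:lower}
Let $q\ge2$ and $k$ be integers with $4q^2<k\le q^{\sqrt{3d}-29q}$. Then there is a facet pair $(w,\mu)$ of order $k$ on $\Lambda_d$ with $|\supp w|\ge\log_qk$.
\end{proposition}
\begin{proof}
Start from the system \eqref{eq:system}, and put $b=\lfloor n/3\rfloor$ and $a=N-2b$. For $1\le j\le b$ replace $C_{2j-1},C_{2j}$ by
\[
U_j=C_{2j-1}+C_{2j},\qquad Y_j=C_{2j-1},
\]
and call the remaining forms $L_1,\dots,L_a$. This change is unimodular, so the system is still terminal of order $k$. At the unit vectors of $x_{2j-2},x_{2j-1},x_{2j}$ the pair $(U_j,Y_j)$ takes the values $(q,q)$, $(q-1,-1)$, $(-1,0)$. At all other unit vectors it is zero. Hence $|Y_j(v)|\le1+U_j(v)$, and also $L_i(v)\ge-1$.

At any unit vector, the absolute values of all the forms sum to at most $2+2(q+1)+2q+2q\le8q$. We also have $a+3b+1\le2N$ and $0\le a-b\le2q+4\le4q$. So the left side of \eqref{eq:size} is at most
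\begin{align*}
\sum_{i=1}^a(i+1)+\sum_{j=1}^b(a+3j)+16qN
&=\frac{N^2}3+\frac{(a-b)^2}6+\frac{3(a+b)}2+16qN\\
&\le\frac{N^2}3+3q^2+17qN\ \le\ \frac{(N+26q)^2}3 .
\end{align*}
Since $N\le\log_qk+3q\le\sqrt{3d}-26q$, this is at most $d$, and Lemma~\ref{lem:encode} applies. Finally $k\le2q(W+1)\le q^{n+4}$, so $N\ge\log_qk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
Proposition~\ref{prop:upper} gives the upper bounds for $\sigma_d\le\tau_d$ and for the number of coefficients.

Let $d$ be large, and put $q=\lfloor\sqrt d/\log d\rfloor$ and $K=\lfloor q^{\sqrt{3d}-29q}\rfloor$. There is a facet pair of every order $k$ with $2\le k\le K$. For $k\le16$, apply Lemma~\ref{lem:encode} with $b=0$ to the system \eqref{eq:standard}. For $16<k\le d$, apply Proposition~\ref{prop:lower} with $2$ in place of $q$. For $d<k\le K$, apply it with $q$, noting that $4q^2\le d$. Therefore $\sigma_d\ge K$, and
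\[
\log K=\Bigl(\sqrt{3d}+O\Bigl(\frac{\sqrt d}{\log d}\Bigr)\Bigr)\Bigl(\frac12\log d+O(\log\log d)\Bigr)=\frac{\sqrt3}2\sqrt d\log d+O\bigl(\sqrt d\log\log d\bigr).
\]
The facet of order $K$ has at least $\log_qK=(1-o(1))\sqrt{3d}$ nonzero coefficients.
\end{proof}

\begin{thebibliography}{BRSVY}

\bibitem[AB]{AB} J.~Acevedo and G.~Blekherman, \emph{Power mean inequalities and sums of squares}, Discrete Comput. Geom. \textbf{73} (2025), 1097--1143.

\bibitem[ABDR]{ABDR} J.~Acevedo, G.~Blekherman, S.~Debus and C.~Riener, \emph{Symmetric nonnegative functions, the tropical Vandermonde cell and superdominance of power sums}, arXiv:2408.04616.

\bibitem[BRST]{BRST} G.~Blekherman, A.~Raymond, M.~Singh and R.~R.~Thomas, \emph{Tropicalization of graph profiles}, arXiv:2004.05207.

\bibitem[BRSVY]{BRSVY} G.~Blekherman, F.~Rinc\'on, R.~Sinn, C.~Vinzant and J.~Yu, \emph{Moments, sums of squares, and tropicalization}, arXiv:2203.06291.

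\bibitem[DS1]{DS1} S.~Debus and R.~Schabert, \emph{Any-dimensional Positivstellens\"atze for symmetric functions}, arXiv:2606.27551.

\bibitem[DS2]{DS2} S.~Debus and R.~Schabert, \emph{Hilbert's 17th problem for symmetric functions: undecidability and a counterexample}, arXiv:2611.16690.

\bibitem[Kas]{Kas} A.~Kasprzyk, \emph{Classifying terminal weighted projective space}, arXiv:1304.3029.

\bibitem[MO]{MO} A.~W.~Marshall and I.~Olkin, \emph{Inequalities: Theory of Majorization and Its Applications}, Academic Press, 1979.

\bibitem[RSST]{RSST} A.~Raymond, J.~Saunderson, M.~Singh and R.~R.~Thomas, \emph{Symmetric sums of squares over $k$-subset hypercubes}, Math. Program. \textbf{167} (2018), 315--354.

\bibitem[Rez86]{Rez86} B.~Reznick, \emph{Lattice point simplices}, Discrete Math. \textbf{60} (1986), 219--242.

\bibitem[Rez89]{Rez89} B.~Reznick, \emph{Forms derived from the arithmetic-geometric inequality}, Math. Ann. \textbf{283} (1989), 431--464.

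\bibitem[Shl]{Shl} V.~A.~Shlyk, \emph{Number of vertices of the polytope of integer partitions and factorization of the partitioned number}, arXiv:1805.07989.

\end{thebibliography}

\end{document}
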